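\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bd}{{\bf d}}
\newcommand{\un}{{\rm un}}

\newtheorem{thm}{Theorem}[section]
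\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A wave packet proof of the kinetic limit for a harmonic chain\\ with a point Langevin thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an infinite harmonic chain with a weak noise that conserves energy and momentum, and with a Langevin thermostat acting on one particle. Komorowski and Olla proved that its Wigner distribution converges, in the hyperbolic scaling, to the solution of a linear Boltzmann equation with an interface at which phonons are transmitted, reflected, absorbed and created. We give a short, self-contained proof of this theorem. We bound the covariance of the chain in the operator norm and test it on wave packets. The interface is then obtained from the resolvent of a rank one perturbation at a single frequency, and the temperature is removed by subtracting a multiple of the identity. The argument asks less of the initial data and gives convergence at every fixed time.
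\end{abstract}

\section{Introduction}
\label{intro}

Harmonic chains whose particles exchange momenta at random are a standard substitute for anharmonic chains in the study of energy transport. Suppose that the exchanges have intensity of order $\eps$ and that the chain is observed over distances and times of order $\eps^{-1}$. Basile, Olla and Spohn \cite{BOS} showed that, as $\eps\to0$, the energy density $W(t,y,k)$ at position $y$ and wave number $k$ obeys
\begin{equation}
\label{kin}
\partial_tW(t,y,k)+v(k)\partial_yW(t,y,k)=2\ga_0\int_\bbT R(k,\ell)\big[W(t,y,\ell)-W(t,y,k)\big]d\ell ,
\end{equation}
where $v$ is the group velocity. A Langevin thermostat at temperature $T$, coupled to one particle with a strength independent of $\eps$, leaves this equation unchanged for $y\ne0$ and imposes the conditions
\begin{equation}
\label{interface}
W(t,0^\pm,k)=p_+(k)W(t,0^\mp,k)+p_-(k)W(t,0^\pm,-k)+\fg(k)T,\qquad 0<\pm k<1/2 .
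\end{equation}
Here $p_+$, $p_-$ and $\fg$ are the transmission, reflection and absorption probabilities. This was proved by Komorowski, Olla, Ryzhik and Spohn \cite{KORS} for $\ga_0=0$, and by Komorowski and Olla \cite{KO} for $\ga_0>0$.

In \cite{KORS} the explicit solution is inserted into the Wigner function, and the limit is extracted from the resulting multiple oscillatory integrals. The proof in \cite{KO} adapts that analysis to a damped chain. It then uses $L^2$ energy identities for the Wigner functions and a compactness argument to restore the noise. The survey \cite{KO-survey} outlines both proofs, and \cite{KO-poisson} treats Poisson thermostats by related computations.

Our aim is to prove the theorem of \cite{KO}, see Theorem \ref{main} below, without these computations. We work with the covariance operator of the wave function and make three observations.
\begin{itemize}
\item[(1)] The operator $TI$ is an exact stationary solution of the covariance equation. The difference between the covariance and $TI$ solves the equation with $T=0$, and its \emph{operator norm} is bounded uniformly in $\eps$.
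\item[(2)] Because of this bound, the vectors on which the covariance is tested need only be known up to $o(1)$ in $\ell_2$, and for almost every fixed wave number. It is therefore enough to scatter a single wave packet off the thermostat. No rates are needed, and no estimates near the edges of the spectrum.
\item[(3)] The noise feeds the covariance through a \emph{band matrix}. Its limit is read off from five diagonals, and it creates no correlations between the waves $k$ and $-k$ that could interfere at the thermostat.
\end{itemize}
A Neumann series puts these facts together. We use no result of \cite{BOS,KORS,KO}. Apart from elementary analysis, the proof relies on It\^o calculus for a linear equation with bounded coefficients, and on Fatou's theorem, which enters the definition of $p_\pm$.

Several ingredients come from earlier work. The Duhamel expansion around the damped deterministic chain, the use of Laplace transforms, and the removal of the correlations $\bbE[\psi\psi]$ by their fast oscillation are all in \cite{KO}. That paper also reduces to $T=0$ by subtracting an equilibrium, cut off in space. Testing on wave packets is classical in the theory of Wigner measures \cite{LP}. For the Schr\"odinger equation, scattering by a microscopic obstacle has been studied through Wigner measures \cite{Nier}, WKB states \cite{BEP} and coherent states \cite{CFP}. The need to exclude interference of incoming waves at an interface is known, see \cite{Miller}. In Section \ref{sec-wave} we magnify a neighbourhood of one frequency and pass to the limit in a resolvent, as is done for Friedrichs Hamiltonians in \cite{DDR}. The return from resolvents to semigroups is in the spirit of Trotter \cite{Trotter}.

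The paper is organized as follows. Section \ref{sec-prelim} describes the model and states the theorem. Sections \ref{sec-cov}, \ref{sec-wave} and \ref{sec-symb} deal, respectively, with the covariance equation, the scattering of a wave packet, and the macroscopic limits of the operators in the Neumann series. The theorem is proved in Section \ref{sec-proof}. Appendix \ref{app} verifies a formula for the solution of the kinetic equation.

\section{Preliminaries and statement of the main result}
\label{sec-prelim}

\subsection{Basic notation}

The torus $\bbT=\bbR/\bbZ$ is identified with $[-1/2,1/2]$. We put $e_x(k):=e^{2\pi ixk}$ and $\fs(k):=\sin(\pi k)$. The Fourier transforms on $\bbZ$ and $\bbR$ are $\hat u(k)=\sum_xu_xe_{-x}(k)$ and $\hat a(\eta)=\int a(y)e^{-2\pi i\eta y}dy$. Functions on $\bbR\times\bbT$ are transformed in the first variable. A bounded function on $\bbT$ acts on $\ell_2=\ell_2(\bbZ)$ as a Fourier multiplier. Scalar products are antilinear in the first argument. An operator $K$ on $\ell_2$ has entries $K(x,x')$, adjoint $K^*$ and entrywise conjugate $\overline K$.

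Limits are taken as $\eps\to0+$, and the dependence on $\eps$ is often suppressed. We write $u\simeq u'$ if $\|u-u'\|\to0$. The Laplace transform of $z(t)$ is $\tilde z(\la)=\int_0^\infty e^{-\la t}z(t)dt$. The following standard fact will be used twice.

\begin{lemma}
\label{lm-laplace}
Let $z_\eps$ be functions on $[0,\infty)$ with values in a Banach space, equicontinuous at each point, with $\|z_\eps(t)\|\le Me^{ct}$. If $\tilde z_\eps(\la)\to0$ for all $\la>c$, then $z_\eps(t)\to0$ for all $t\ge0$.
\end{lemma}
\begin{proof}
We may take $c=0$. The functions $e^{-\la t}$, $\la>0$, span a dense subspace of $L^1(0,\infty)$, so $\int hz_\eps\,dt\to0$ for every $h\in L^1(0,\infty)$. Take $h=\delta^{-1}1_{[t,t+\delta]}$ with $\delta$ small.
\end{proof}

\subsection{Some function spaces}

Let $\cD:=\{a:\hat a\in C_c^\infty(\bbR)\}$ and $\cD_0:=\{a\in\cD:a(0)=0\}$. Both are dense in $L^2(\bbR)$, the second because the functional $a\mapsto a(0)$ is unbounded. Let $\cA_c:=\{G:\widehat G\in C_c^\infty(\bbR\times\bbT)\}$. Its completion in the norm $\int_\bbR\sup_k|\widehat G(\eta,k)|d\eta$ is denoted by $\cA$, and the dual of $\cA$ by $\cA'$. A real function $W\in L^2(\bbR\times\bbT)$ acts on $\cA_c$ by $\langle W,G\rangle=\int WG\,dy\,dk$.

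\subsection{The chain of oscillators}

The couplings $(\alpha_x)_{x\in\bbZ}$ are real, even and exponentially decaying. We assume that $\hat\alpha(k)>0$ for $k\neq0$, and that $\hat\alpha''(0)>0$ if $\hat\alpha(0)=0$. The dispersion relation $\om:=\sqrt{\hat\alpha}$ is assumed unimodal, that is, strictly increasing on $[0,1/2]$. It is even and Lipschitz. Since $\hat\alpha$ is analytic, the group velocity $v(k):=\om'(k)/(2\pi)$ has finitely many zeros.

Let $\si_x$ be the operator on $\ell_2$ whose only nonzero entries form the block
$$
\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}
$$
at the sites $x-1,x,x+1$. The vector field $\fp\mapsto\si_x\fp$ is the field $Y_x$ of \cite{KO}. We have $\si_x^*=-\si_x$. The sum $\sum_x\si_x\si_x^*$ is the convolution with the sequence $\theta$ whose nonzero terms are $\theta_0=6$, $\theta_{\pm1}=-2$, $\theta_{\pm2}=-1$. Thus
\begin{equation}
\label{sigma}
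\sum_x\si_x\si_x^*=4R,\qquad R(k):=\fs^2(2k)+2\fs^2(k)\in[0,9/4].
\end{equation}
Given $\ga_0\ge0$, $\ga_1>0$, $T\ge0$ and $\eps\in(0,1]$, the positions and momenta solve the It\^o equations
\begin{equation}
\label{chain}
\begin{split}
d\fq&=\fp\,dt,\\
d\fp&=-\Big(\alpha\star\fq+\frac{\eps\ga_0}{2}\theta\star\fp\Big)dt+\sqrt{\eps\ga_0}\sum_x\si_x\fp\,dw_x+\big(-\ga_1\fp_0\,dt+\sqrt{2\ga_1T}\,dw\big)\delta_0 .
\end{split}
\end{equation}
The standard Brownian motions $w$, $w_x$ and the random initial data are all independent.

\subsection{Energy density -- Wigner function}

The wave function at macroscopic time $t$ is $\psi(t):=\om\fq(t/\eps)+i\fp(t/\eps)$. We assume throughout that
\begin{equation}
\label{energy0}
{\mathcal E}_*:=\sup_{\eps\in(0,1]}\frac\eps2\,\bbE\|\psi(0)\|^2<\infty .
\end{equation}
The Wigner distribution $W_\eps(t)\in\cA'$ is defined by
\begin{equation}
\label{wigner}
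\begin{split}
\widehat W_\eps(t,\eta,k)&:=\frac\eps2\,\bbE\Big[\hat\psi\Big(t,k+\frac{\eps\eta}2\Big)\overline{\hat\psi\Big(t,k-\frac{\eps\eta}2\Big)}\Big],\\
\langle W_\eps(t),G\rangle&:=\int_{|\eta|\le1/\eps}\int_\bbT\overline{\widehat W_\eps(t,\eta,k)}\,\widehat G(\eta,k)\,dk\,d\eta .
\end{split}
\end{equation}

\subsection{Kinetic equation}

For ${\rm Re}\,z>0$ let
$$
\tilde J(z):=\int_\bbT\frac{z\,d\ell}{z^2+\om^2(\ell)}=\frac12\sum_\pm\int_\bbT\frac{d\ell}{z\pm i\om(\ell)},\qquad \tilde g(z):=\frac1{1+\ga_1\tilde J(z)} .
$$
Then ${\rm Re}\,\tilde J>0$ and $|\tilde g|\le1$. By Fatou's theorem a bounded analytic function on a half-plane has boundary values almost everywhere. Hence $\nu(k):=\lim\tilde g(\eps-i\om(k))$ exists for a.e.\ $k$. We call $k$ \emph{regular} if this limit exists, $0<|k|<1/2$ and $v(k)\ne0$. Almost every $k$ is regular. The interface coefficients are the even functions
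$$
\wp:=\frac{\ga_1\nu}{2|v|},\qquad p_+:=|1-\wp|^2,\qquad p_-:=|\wp|^2,\qquad \fg:=\frac{\ga_1|\nu|^2}{|v|}.
$$
They satisfy
\begin{equation}
\label{sum}
p_++p_-+\fg=1 .
\end{equation}
This identity is due to \cite{KORS}. We recover it in Section \ref{sec-sum}. The scattering kernel is\footnote{This equals $\frac12\{r^2(k,k-\ell)+r^2(k,k+\ell)\}$, the definition in \cite{KO}. In the expanded formula that follows it in the arXiv version, the factor $8$ should read $16$.}
$$
R(k,\ell):=8\,\fs^2(k)\fs^2(\ell)\big[\fs^2(k+\ell)+\fs^2(k-\ell)\big],\qquad \cR V(y,k):=\int_\bbT R(k,\ell)V(y,\ell)d\ell .
$$
It is symmetric and $\int R(k,\ell)d\ell=R(k)$, so $\|\cR\|\le9/4$ on every $L^p(\bbR\times\bbT)$.

Let $I_t=I_t(k)$ be the interval with endpoints $0$ and $v(k)t$. If $T=0$ and the gain term $2\ga_0\cR W$ is dropped, the solution of \eqref{kin}--\eqref{interface} with initial value $V$ is
\begin{equation}
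\label{Wun}
\fW^\un_tV(y,k):=e^{-2\ga_0R(k)t}\Big\{\big[1_{I_t^c}(y)+p_+1_{I_t}(y)\big]V(y-vt,k)+p_-1_{I_t}(y)V(vt-y,-k)\Big\},
\end{equation}
where $v$ and $p_\pm$ are evaluated at $k$. By \eqref{sum} these operators are contractions on $L^1$ and $L^\infty$, hence on $L^2$, where they are strongly continuous in $t$. Integration along characteristics turns the full problem with $T=0$ into the equation
\begin{equation}
\label{mild}
\fW_tV=\fW_t^\un V+2\ga_0\int_0^t\fW^\un_{t-s}\cR\,\fW_sV\,ds .
\end{equation}
Iteration gives its unique locally bounded solution, both in $L^2$ and in $L^\infty$; in the latter case the time integrals are taken pointwise a.e. We have $\|\fW_t\|\le e^{9\ga_0t/2}$ in both spaces, and $\fW_t$ is strongly continuous on $L^2$. The following is the notion of solution used in \cite{KO}.

\begin{df}
\label{df-sol}
Fix an even $\chi\in C_c^\infty(\bbR;[0,1])$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. The \emph{$L^2$ solution} of \eqref{kin}--\eqref{interface} with initial value $W_0\in L^2(\bbR\times\bbT)$ is
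\begin{equation}
\label{L2sol}
W(t):=\fW_t(W_0-T\chi)-T\int_0^t\fW_s(v\chi')\,ds+T\chi .
\end{equation}
\end{df}

For bounded data the cut-off is not needed. The next proposition is checked in Appendix \ref{app}.

\begin{prop}
\label{prop-sol}
If $W_0\in L^2\cap L^\infty$, then $W(t)=T+\fW_t(W_0-T)$.
\end{prop}

\subsection{Asymptotics of the Wigner functions -- the main result}

\begin{thm}
\label{main}
Suppose that $W_\eps(0)\to W_0$ $\star$-weakly in $\cA'$ and that, for some $\varphi\in L^1(\bbR)\cap L^2(\bbR)$,
\begin{equation}
\label{hyp}
|\widehat W_\eps(0,\eta,k)|\le\varphi(\eta),\qquad |\eta|\le\frac1{2\eps},\quad k\in\bbT,\quad\eps\in(0,1].
\end{equation}
Then $W_0\in L^2\cap L^\infty(\bbR\times\bbT)$. If $W$ is the $L^2$ solution of \eqref{kin}--\eqref{interface} with initial value $W_0$, then $W_\eps(t)\to W(t)$ $\star$-weakly in $\cA'$ for every $t\ge0$. Moreover,
\begin{equation}
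\label{concl}
\lim_{\eps\to0+}\int_0^\tau\langle W_\eps(t),G(t)\rangle dt=\int_0^\tau\langle W(t),G(t)\rangle dt,\qquad \tau>0,\quad G\in L^1_{\rm loc}([0,\infty);\cA).
\end{equation}
\end{thm}

\begin{remark}
The theorem of \cite{KO} asserts $W_0\in L^2$ and \eqref{concl}. It assumes \eqref{hyp} with $\varphi(\eta)=C(1+\eta^2)^{-3/2-\kappa}$, $\kappa>0$, together with the same bound on the transform $\widehat Y_\eps$ of the correlations $\bbE[\psi\psi]$. It is therefore contained in Theorem \ref{main}.

The bound is written there for $|\eta|\le1/\eps$. Since $\widehat W_\eps(0,\eta+1/\eps,k+1/2)=\widehat W_\eps(0,\eta,k)$, that range, taken literally, would force $W_0=0$. This is why we impose \eqref{hyp} only on a fundamental domain.
\end{remark}

\section{Dynamics of the covariance operator}
\label{sec-cov}

Let $\cH:=\ell_2\oplus\ell_2$ and $\Psi:=(\psi,\bar\psi)\in\cH$. Operators on $\ell_2$ act on $\cH$ componentwise. Define
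$$
\Om(u_1,u_2):=(\om u_1,-\om u_2),\qquad P(u_1,u_2):=\tfrac12(u_1-u_2,u_2-u_1),\qquad \Pi u:=\langle\bd,u\rangle\bd,
$$
where $\bd:=2^{-1/2}(\delta_0,-\delta_0)$. Both $P$ and $\Pi$ are orthogonal projections, and $P\Psi=(i\fp,-i\fp)$. After rescaling the Brownian motions, \eqref{chain} reads
$$
d\Psi=B\Psi\,dt+\sqrt{\ga_0}\sum_x\si_xP\Psi\,dw_x+2i\sqrt{\frac{\ga_1T}\eps}\,\bd\,dw,\qquad B:=-\frac i\eps\Om-\frac{\ga_1}\eps\Pi-2\ga_0RP .
$$
For fixed $\eps$ the coefficients are Lipschitz on $\cH$, by \eqref{sigma}. So there is a unique solution with finite second moments \cite[Chapter 7]{DZ}. Since $B+B^*\le0$, the operators $e^{tB}$, $t\ge0$, are contractions.

The covariance operator is $C(t)u:=\frac12\bbE\big[\langle\Psi(t),u\rangle\Psi(t)\big]$. By It\^o's formula,
\begin{equation}
\label{cov}
\frac{dC}{dt}=BC+CB^*+\ga_0\cS C+\frac{2\ga_1T}\eps\Pi,\qquad \cS Z:=\sum_x\si_xPZP\si_x^* .
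\end{equation}
By \eqref{sigma} and the Cauchy--Schwarz inequality, the last series converges weakly for every bounded $Z$, and
\begin{equation}
\label{fd}
\|\cS Z\|\le9\|Z\|,\qquad B+B^*+\ga_0\cS I=-\frac{2\ga_1}\eps\Pi .
\end{equation}
The identity in \eqref{fd} has two consequences. First, taking the trace in \eqref{cov} gives $\frac d{dt}{\rm Tr}\,C=2\ga_1\eps^{-1}(T-\langle\bd,C\bd\rangle)\le2\ga_1T/\eps$. As ${\rm Tr}\,C=\bbE\|\psi\|^2$, we get
\begin{equation}
\label{energy}
\|W_\eps(t)\|_{\cA'}\le\frac\eps2\,\bbE\|\psi(t)\|^2\le{\mathcal E}_*+\ga_1Tt .
\end{equation}
Second, $TI$ is a stationary solution of \eqref{cov}. Therefore $\Gamma(t):=C(t)-TI$ satisfies
\begin{equation}
\label{Gamma}
\frac{d\Gamma}{dt}=B\Gamma+\Gamma B^*+\ga_0\cS\Gamma,\qquad \|\Gamma(t)\|\le e^{9\ga_0t}\|\Gamma(0)\| .
\end{equation}
The bound follows from Duhamel's formula and Gronwall's inequality. The Laplace transform of Duhamel's formula is $\tilde\Gamma(\la)=\cU_\la\big(\Gamma(0)+\ga_0\cS\tilde\Gamma(\la)\big)$, where
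$$
\cU_\la Z:=\int_0^\infty e^{-\la t}e^{tB}Ze^{tB^*}dt,\qquad\|\cU_\la Z\|\le\|Z\|/\la .
$$
Hence
\begin{equation}
\label{neumann}
\tilde\Gamma(\la)=\sum_{n\ge0}(\ga_0\,\cU_\la\cS)^n\,\cU_\la\Gamma(0),\qquad\la>9\ga_0 .
\end{equation}

We denote the blocks of an operator $Z$ on $\cH$ by $Z^{ij}$. We call $Z$ \emph{real} if it commutes with $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$, that is, if $Z^{22}=\overline{Z^{11}}$ and $Z^{21}=\overline{Z^{12}}$. The operators $B$, $B^*$, $P$, $\si_x$ and $\Gamma(0)$ are real, so all terms of \eqref{neumann} are real.

The Wigner distribution is determined by the block $C^{11}(x,x')=\frac12\bbE[\psi_x\bar\psi_{x'}]$. Indeed, if $G(y,k)=g(y)e_j(k)$ with $g\in\cD$, $j\in\bbZ$, and $\eps$ is small, then \eqref{wigner} gives
\begin{equation}
\label{WC}
\langle W_\eps(t),G\rangle=\eps\sum_xg\Big(\eps x+\frac{\eps j}2\Big)C^{11}(t)(x+j,x).
\end{equation}

\section{Deterministic wave equation}
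\label{sec-wave}

\subsection{Wave packets and their scattering}

For $k\in\bbT$ and $a\in L^2(\bbR)$ define the wave packet $Q_ka\in\ell_2$ by
$$
\widehat{Q_ka}(k+\eps\eta):=\eps^{-1/2}\hat a(\eta),\qquad|\eta|\le\frac1{2\eps}.
$$
Then $\|Q_ka\|\le\|a\|$ and $\|Q_ka\|\to\|a\|$. For $a\in\cD$ and small $\eps$,
\begin{equation}
\label{packet}
(Q_ka)_x=\sqrt\eps\,a(\eps x)e_x(k).
\end{equation}
By density, $(Q_ka)_0\to0$ for all $a\in L^2(\bbR)$. By dominated convergence, $mQ_ka\simeq m(k)Q_ka$ for every continuous multiplier $m$. Consequently
\begin{equation}
\label{quasi}
\eps B^*(Q_ka,Q_kb)\simeq i\om(k)(Q_ka,-Q_kb),\qquad a,b\in L^2(\bbR).
\end{equation}
To remove the fast phase, put
$$
A_k:=B^*-\frac{i\om(k)}\eps=\frac i\eps\big(\Om-\om(k)\big)-\frac{\ga_1}\eps\Pi-2\ga_0RP .
$$
If $a\in\cD_0$ and $\eps$ is small, then $\Pi(Q_ka,0)=0$ by \eqref{packet}. Since $\om$ is Lipschitz, it follows that
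\begin{equation}
\label{lip}
\|A_k(Q_ka,0)\|\le M_a,\qquad a\in\cD_0,
\end{equation}
with $M_a$ independent of $k$ and of small $\eps$.

The next result contains all that we need to know about the thermostat.

\begin{prop}
\label{prop-scat}
Let $k$ be regular, $a\in L^2(\bbR)$ and $t\ge0$. Then
\begin{equation}
\label{scat}
e^{tA_k}(Q_ka,0)\simeq(Q_ka_t^++Q_{-k}a_t^-,0).
\end{equation}
Here, with $v=v(k)$, $\wp=\wp(k)$ and $c_t(y):=(a1_{I_t})(y+vt)$,
\begin{equation}
\label{apm}
a_t^+(y):=e^{-\ga_0R(k)t}\big[a(y+vt)-\bar\wp\,c_t(y)\big],\qquad a_t^-(y):=-e^{-\ga_0R(k)t}\,\bar\wp\,c_t(-y).
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop-scat}}

Both sides of \eqref{scat} are linear in $a$ and bounded uniformly in $\eps$ and $t$. We may thus assume that $a\in\cD_0$. Then both sides are equicontinuous in $t$, the left one by \eqref{lip}. Put $f:=(Q_ka,0)$. By Lemma \ref{lm-laplace} it suffices to show that, for $\la>0$,
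\begin{equation}
\label{res}
(\la-A_k)^{-1}f\simeq(\xi,0),\qquad\xi:=Q_k\tilde a^+(\la)+Q_{-k}\tilde a^-(\la).
\end{equation}
Let $\mu:=\la+\ga_0R(k)$ and
$$
b(y):=\int_0^\infty e^{-\mu t}a(y+vt)dt,\qquad h(y):=\frac{e^{\mu y/v}}{|v|}1_{\{y/v<0\}},\qquad\check h(y):=h(-y).
$$
Then $\hat h(\eta)=(\mu-2\pi iv\eta)^{-1}$, $\hat b=\hat h\hat a$ and $\int_0^\infty e^{-\mu t}c_t\,dt=|v|\,b(0)h$. Therefore
\begin{equation}
\label{xi}
\xi=Q_kb-\frac{\ga_1}2\,\overline{\nu(k)}\,b(0)\big(Q_kh+Q_{-k}\check h\big).
\end{equation}

\paragraph{Step 1: the free resolvent.}
Let $\cG:=\big(\mu-i\eps^{-1}(\Om-\om(k))\big)^{-1}$. On the first component it is a multiplier, whose value at $k+\eps\eta$ is
$$
m_\eps(\eta):=\Big(\mu-i\,\frac{\om(k+\eps\eta)-\om(k)}\eps\Big)^{-1}.
$$
We have $|m_\eps|\le1/\mu$ and $m_\eps\to\hat h$ pointwise. Hence
\begin{equation}
\label{Gf}
\cG f\simeq(Q_kb,0),\qquad\sqrt{2/\eps}\,\langle\bd,\cG f\rangle=\int m_\eps\hat a\,d\eta\to b(0).
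\end{equation}
We claim that also
\begin{equation}
\label{Gd}
\sqrt{2/\eps}\;\cG\bd\simeq(Q_kh+Q_{-k}\check h,0).
\end{equation}
The second component of the left side is $O(\sqrt\eps)$, because $\om+\om(k)\ge\om(k)>0$. For the first component, split the torus into $[0,1/2]$ and $[-1/2,0]$, and let $H$ be the half containing $k$. As $\om$ is even, this component equals the orthogonal sum $Q_kh_\eps+Q_{-k}\check h_\eps$, where $\hat h_\eps(\eta):=m_\eps(\eta)1_H(k+\eps\eta)$ and $H$ is viewed as a subset of $\bbR$. Unimodality and $v\ne0$ give $|\om(\ell)-\om(k)|\ge c|\ell-k|$ on $H$, with $c=c(k)>0$. So $|\hat h_\eps(\eta)|^2\le(\mu^2+c^2\eta^2)^{-1}$, and $h_\eps\to h$ in $L^2$ by dominated convergence. This proves \eqref{Gd}.

\paragraph{Step 2: the thermostat.}
Let $z:=\eps\mu+i\om(k)$. By the definitions of $\tilde J$ and $\nu$,
\begin{equation}
\label{dGd}
\eps^{-1}\langle\bd,\cG\bd\rangle=\tilde J(z),\qquad\tilde g(z)=\overline{\tilde g(\bar z)}\to\overline{\nu(k)} .
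\end{equation}
Since $\Pi$ has rank one, the equation $(\cG^{-1}+\ga_1\eps^{-1}\Pi)u=f$ is solved by
$$
u:=\cG f-\frac{\ga_1}\eps\,\tilde g(z)\langle\bd,\cG f\rangle\,\cG\bd .
$$
Comparing \eqref{Gf}--\eqref{dGd} with \eqref{xi}, we see that $u\simeq(\xi,0)$.

\paragraph{Step 3: the damping.}
We have $\la-A_k=\cG^{-1}+\ga_1\eps^{-1}\Pi+\ga_0(2RP-R(k))$. Since $R$ is even and continuous, $2RPu\simeq R(k)(\xi,-\xi)$. Thus
$$
(\la-A_k)u\simeq f-\ga_0R(k)(0,\xi).
$$
On the other hand, \eqref{quasi} at $\pm k$ gives $\eps(\la-A_k)(0,\xi)\simeq2i\om(k)(0,\xi)$. Hence the vector
$$
u':=u+\frac{\eps\ga_0R(k)}{2i\om(k)}(0,\xi)
$$
satisfies $u'\simeq(\xi,0)$ and $(\la-A_k)u'\simeq f$. As $\|(\la-A_k)^{-1}\|\le1/\la$, this proves \eqref{res}.\qed

\subsection{Proof of (\ref{sum})}
\label{sec-sum}

By \eqref{dGd} and Step 1,
$$
{\rm Re}\,\tilde J(z)=\frac\mu\eps\|\cG\bd\|^2=\mu\|h_\eps\|^2\to\mu\|h\|^2=\frac1{2|v|}.
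$$
Passing to the limit in ${\rm Re}\,\tilde g=|\tilde g|^2(1+\ga_1{\rm Re}\,\tilde J)$ and multiplying by $\ga_1/|v|$, we get $2\,{\rm Re}\,\wp=\fg+2|\wp|^2$. This is \eqref{sum}. In particular $|\wp|\le1$.\qed

\section{Macroscopic limits of covariance operators}
\label{sec-symb}

\subsection{Symbols and incoherence}

A family of operators indexed by $\eps$ is called \emph{bounded} if the operator norms are bounded uniformly in $\eps$. For a bounded family $K$ on $\ell_2$ and $a,b\in L^2(\bbR\times\bbT)$ put
$$
[K]_\pm(a,b):=\int_\bbT\big\langle Q_ka(\cdot,k),KQ_{\pm k}b(\cdot,k)\big\rangle dk,\qquad\text{so that}\quad|[K]_\pm(a,b)|\le\|K\|\,\|a\|\,\|b\| .
$$

\begin{df}
A bounded family $K$ has \emph{symbol} $V\in L^\infty(\bbR\times\bbT)$ if $[K]_+(a,b)\to\int\bar abV\,dy\,dk$ for all $a,b$. It is \emph{incoherent} if $[K]_-(a,b)\to0$ for all $a,b$.
\end{df}

By dominated convergence, symbols pass through series and integrals of operators whose norms have a summable, respectively integrable, bound independent of $\eps$. By density, both properties need only be checked for
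\begin{equation}
\label{elem}
a(y,k)=f(y)e_m(k),\qquad b(y,k)=g(y)e_{m+j}(k),\qquad f,g\in\cD_0,\quad m,j\in\bbZ .
\end{equation}
We record the $j$-th diagonal of $K$ as the step function $D_jK(y):=K(\lfloor y/\eps\rfloor+j,\lfloor y/\eps\rfloor)$.

\begin{lemma}
\label{lm-diag}
Let $K$ be a bounded family.
\begin{itemize}
\item[(i)] $K$ has symbol $V$ if and only if $D_jK\to\int_\bbT V(\cdot,k)e_j(k)dk$ $\star$-weakly in $L^\infty(\bbR)$ for every $j\in\bbZ$.
\item[(ii)] If $K(x,x')=0$ for $|x-x'|>2$, then $K$ is incoherent.
\item[(iii)] If $K=C^{11}(t)$, then $K$ has symbol $V$ if and only if $\langle W_\eps(t),G\rangle\to\int VG\,dy\,dk$ for all $G(y,k)=g(y)e_j(k)$ with $g\in\cD$, $j\in\bbZ$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a,b$ as in \eqref{elem} and small $\eps$, formula \eqref{packet} and integration in $k$ give
$$
[K]_\pm(a,b)=\eps\sum_x\overline{f(\eps(j\pm x))}\,g(\eps x)\,K(j\pm x,x).
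$$
With the plus sign this is $\int\bar fg\,D_jK\,dy+O(\eps)$. The products $\bar fg$ are dense in $L^1(\bbR)$, so (i) follows. With the minus sign, and $K$ as in (ii), at most three terms are nonzero and the sum is $O(\eps)$. Finally, \eqref{WC} equals $\int g\,D_jC^{11}(t)\,dy+O(\eps)$ and $\cD$ is dense in $L^1(\bbR)$, so (iii) follows from (i).
\end{proof}

In particular, the identity is incoherent and has symbol $1$. We now consider in turn the three objects $\Gamma(0)$, $\cU_\la$ and $\cS$ that appear in \eqref{neumann}.

\subsection{Initial data}

\begin{lemma}
\label{lm-init}
Under the assumptions of Theorem \ref{main}, $W_0$ is a real function in $L^2\cap L^\infty$, the family $\Gamma(0)$ is bounded, and $\Gamma^{11}(0)$ is incoherent with symbol $W_0-T$.
\end{lemma}
\begin{proof}
Passing to the limit in \eqref{hyp} gives $|\langle W_0,G\rangle|\le\int\varphi|\widehat G|\,d\eta\,dk$ for $G\in\cA_c$. So $|\widehat W_0(\eta,k)|\le\varphi(\eta)$ a.e., and $W_0\in L^2\cap L^\infty$. It is real because $\langle W_\eps(0),G\rangle$ is real for real $G$. For $u,u'\in\ell_2$ we have
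$$
\langle u,C^{11}(0)u'\rangle=\int_{|\eta|\le1/(2\eps)}\int_\bbT\widehat W_\eps\Big(0,\eta,\ell+\frac{\eps\eta}2\Big)\overline{\hat u(\ell+\eps\eta)}\,\hat u'(\ell)\,d\ell\,d\eta .
$$
If the supports of $\hat u$ and $\hat u'$ are at distance at least $\delta\ge0$, it follows that
$$
|\langle u,C^{11}(0)u'\rangle|\le\|u\|\,\|u'\|\int_{|\eta|\ge\delta/\eps}\varphi(\eta)d\eta .
$$
With $\delta=0$ we get $\|C^{22}(0)\|=\|C^{11}(0)\|\le\|\varphi\|_{L^1}$. Since $C(0)\ge0$, this implies $\|C(0)\|\le2\|\varphi\|_{L^1}$.

For $u=Q_kf$ and $u'=Q_{-k}g$, with $f,g\in\cD_0$ and $0<|k|<1/2$, a fixed $\delta>0$ works for all small $\eps$. Hence $C^{11}(0)$ is incoherent, by dominated convergence in $k$. Its symbol is $W_0$ by Lemma \ref{lm-diag}(iii). It remains to subtract $TI$.
\end{proof}

\subsection{Transport through the interface}

Put $\widetilde\fW^\un_\la:=\int_0^\infty e^{-\la t}\fW_t^\un dt$.

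\begin{lemma}
\label{lm-U}
Let $Z$ be a bounded family on $\cH$ such that $Z^{11}$ is incoherent with symbol $V$. Let $\la>0$ and $X:=\cU_\la Z$. Then $X^{11}$ has symbol $\widetilde\fW^\un_\la V$ and $X^{12}$ has symbol $0$.
\end{lemma}
\begin{proof}
Fix $t\ge0$ and $a\in L^2(\bbR\times\bbT)$, and let $K:=(e^{tB}Ze^{tB^*})^{11}$. The operators $e^{tB^*}$ and $e^{tA_k}$ differ by a phase, so
$$
[K]_+(a,a)=\int_\bbT\langle u_k,Zu_k\rangle dk,\qquad u_k:=e^{tA_k}(Q_ka(\cdot,k),0).
$$
Define $a_t^\pm(\cdot,k)$ from $a(\cdot,k)$ by \eqref{apm}. By Proposition \ref{prop-scat}, $u_k\simeq(Q_ka^+_t(\cdot,k)+Q_{-k}a^-_t(\cdot,k),0)$ for a.e.\ $k$. Both vectors have norm at most $3\|a(\cdot,k)\|$. By dominated convergence we may replace the first by the second in the integral, with an error $o(1)$.

This produces four terms. In the two that have $Q_{-k}$ on the left we change $k$ into $-k$. The mixed terms are then of the form $[Z^{11}]_-$ and tend to $0$. The other two are of the form $[Z^{11}]_+$. Therefore
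$$
[K]_+(a,a)\to\int\Big(|a_t^+(y,k)|^2V(y,k)+|a_t^-(y,k)|^2V(y,-k)\Big)dy\,dk=\int|a|^2\,\fW_t^\un V\,dy\,dk .
$$
The equality follows from \eqref{Wun}, because
\begin{align*}
|a_t^+(y-vt,k)|^2&=e^{-2\ga_0R(k)t}\big[1_{I_t^c}(y)+p_+1_{I_t}(y)\big]|a(y,k)|^2,\\
|a_t^-(vt-y,k)|^2&=e^{-2\ga_0R(k)t}\,p_-1_{I_t}(y)\,|a(y,k)|^2 .
\end{align*}
By polarization $K$ has symbol $\fW_t^\un V$. Integration in $t$ gives the symbol of $X^{11}$.

For the other block we use the equation $BX+XB^*=\la X-Z$, whose right side is bounded. Take $u=(Q_kf,0)$ and $u'=(0,Q_kg)$ with $f,g\in L^2(\bbR)$. By \eqref{quasi},
$$
O(\eps)=\langle\eps B^*u,Xu'\rangle+\langle u,X\eps B^*u'\rangle=-2i\om(k)\langle Q_kf,X^{12}Q_kg\rangle+o(1).
$$
So $\langle Q_kf,X^{12}Q_kg\rangle\to0$ for $k\ne0$. Dominated convergence in $k$ ends the proof.
\end{proof}

\subsection{Collisions}

\begin{lemma}
\label{lm-S}
Let $X$ be a bounded family of real operators on $\cH$. Suppose that $X^{11}$ has a real symbol $V$ and $X^{12}$ has symbol $0$. Then $(\cS X)^{11}$ is incoherent with symbol $2\cR V$.
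\end{lemma}
\begin{proof}
We have $K:=(\cS X)^{11}=\sum_x\si_xN\si_x^*$, where
$$
N:=(PXP)^{11}=\tfrac14\big(X^{11}+\overline{X^{11}}-X^{12}-\overline{X^{12}}\big).
$$
By Lemma \ref{lm-diag}(i), $N$ has symbol $V_N(y,\ell):=\frac14[V(y,\ell)+V(y,-\ell)]$. The entries of $K$ are the finite sums
$$
K(x+j,x)=\sum_{n,m,m'}\si_0(n+j,m)\,\si_0(n,m')\,N(x-n+m,x-n+m').
$$
They vanish for $|j|>2$, so $K$ is incoherent. A shift by $O(\eps)$ does not change a $\star$-weak limit in $L^\infty(\bbR)$. Hence
$$
D_jK\to\int_\bbT V_N(\cdot,\ell)\sum_{n,m,m'}\si_0(n+j,m)\si_0(n,m')e_{m-m'}(\ell)\,d\ell=\int_{\bbT^2}|s(k,\ell)|^2V_N(\cdot,\ell)\,e_j(k)\,d\ell\,dk,
$$
where
$$
s(k,\ell):=\sum_{n,m}\si_0(n,m)e_{-n}(k)e_m(\ell)=2i\big[\fs(2k)+\fs(2\ell)-\fs(2k+2\ell)\big]=8i\,\fs(k)\fs(\ell)\fs(k+\ell).
$$
Since $\frac14\big(|s(k,\ell)|^2+|s(k,-\ell)|^2\big)=2R(k,\ell)$, Lemma \ref{lm-diag}(i) shows that $K$ has symbol $2\cR V$.
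\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec-proof}

Let $\la>9\ga_0$. We start from Lemma \ref{lm-init} and apply Lemmas \ref{lm-U} and \ref{lm-S} alternately. This gives the symbol of the $11$ block of each term in \eqref{neumann}. The $n$-th term has norm at most $(9\ga_0/\la)^n\|\Gamma(0)\|/\la$, so we may sum. Thus $\tilde\Gamma^{11}(\la)$ has symbol
\begin{equation}
\label{lapl}
\sum_{n\ge0}\big(2\ga_0\widetilde\fW^\un_\la\cR\big)^n\,\widetilde\fW^\un_\la(W_0-T)=\int_0^\infty e^{-\la t}\,\fW_t(W_0-T)\,dt=\int_0^\infty e^{-\la t}\big(W(t)-T\big)dt .
\end{equation}
Here we used the Laplace transform of \eqref{mild} and Proposition \ref{prop-sol}.

Now take $a,b$ as in \eqref{elem} and set
$$
z_\eps(t):=[\Gamma^{11}(t)]_+(a,b)-\int\bar ab\,\big(W(t)-T\big)dy\,dk .
$$
Then $|z_\eps(t)|\le Me^{9\ga_0t}$, and $\tilde z_\eps(\la)\to0$ for $\la>9\ga_0$ by \eqref{lapl}. The second term of $z_\eps$ is continuous in $t$, because $W$ is continuous in $L^2$. For the first term, let $u=(Q_kf,0)$ and $u'=(Q_kg,0)$. The phases in \eqref{Gamma} cancel, and
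$$
\frac d{dt}\langle u,\Gamma u'\rangle=\langle A_ku,\Gamma u'\rangle+\langle u,\Gamma A_ku'\rangle+\ga_0\langle u,(\cS\Gamma)u'\rangle .
$$
By \eqref{lip} this is bounded on bounded time intervals, uniformly in $k$ and small $\eps$. So Lemma \ref{lm-laplace} applies, and $z_\eps(t)\to0$. In other words, $C^{11}(t)$ has symbol $W(t)$ for every $t\ge0$.

By Lemma \ref{lm-diag}(iii), $\langle W_\eps(t),G\rangle\to\langle W(t),G\rangle$ for $G=g(y)e_j(k)$ with $g\in\cD$. The Fourier series in $k$ of any $G\in\cA_c$ consists of such terms, and it converges both in $\cA$ and in $L^2$. In view of \eqref{energy}, the convergence extends to $\cA_c$, the limit $W(t)$ belongs to $\cA'$, and $W_\eps(t)\to W(t)$ $\star$-weakly in $\cA'$. Finally, \eqref{concl} follows from \eqref{energy} by dominated convergence.\qed

\appendix

\section{Proof of Proposition \ref{prop-sol}}
\label{app}

Let $\rho:=1-\chi$. For fixed $(y,k)$, the indicators in \eqref{Wun} jump only when $y=vt$, and $\rho$ vanishes near $0$. We may therefore differentiate pointwise:
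$$
\partial_t\fW_t^\un\rho=-\fW_t^\un(v\rho'+2\ga_0R\rho).
$$
As $\rho$ does not depend on $k$, we have $R\rho=\cR\rho$. Integrating in time, we see that $H(t)\equiv\rho$ solves
$$
H(t)=\fW_t^\un\rho+\int_0^t\fW^\un_{t-s}\big(v\rho'+2\ga_0\cR H(s)\big)ds .
$$
By \eqref{mild} and Fubini's theorem, so does $H(t)=\fW_t\rho+\int_0^t\fW_s(v\rho')ds$. The two solutions coincide, by Gronwall's inequality in $L^\infty$. Hence $-\int_0^t\fW_s(v\chi')ds=\rho-\fW_t\rho$. Substituting this into \eqref{L2sol} and using $\chi+\rho=1$, we obtain $W(t)=T+\fW_t(W_0-T)$.\qed

\end{document}
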